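\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\title{Shapley Meets Valiant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Hardness Proof for Matching Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an unweighted \emph{matching game}, the players are the vertices of a graph, and a coalition is worth the size of a largest matching among its members. Aziz and de Keijzer proved that computing the \emph{Shapley value} of such a game is $\mathsf{\#P}$-complete. Their reduction starts from a difficult theorem on counting matchable vertex sets.

We give a short, elementary proof that starts directly from counting perfect matchings. The graphs it constructs are bipartite, so hardness also follows for assignment games and for fractional matching games.
\end{abstract}

\section{Introduction}

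When agents create value by forming pairs, it is natural to ask how much of the total each of them deserves. \emph{Matching games}, which extend the assignment games of Shapley and Shubik~\cite{SS71} to arbitrary graphs, model this situation. The \emph{Shapley value}~\cite{Sha53} answers the question by paying each agent its expected contribution when the agents arrive in random order. Although the worth of any one coalition is easy to compute, Aziz and de Keijzer~\cite{AK14} showed that computing this expectation is $\mathsf{\#P}$-complete, even without edge weights.

Their proof has two layers. The first is the theorem of Colbourn, Provan and Vertigan~\cite{CPV95} that counting the bases of a transversal matroid is $\mathsf{\#P}$-complete. The second is a reduction that attaches paths of varying length to a graph. It analyses odd and even lengths separately with Berge's lemma, subtracts a double sum for the coalitions that contain only part of the path, and appeals to a known determinant of factorials.

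\paragraph{Our results.}
We replace both layers by one short reduction from counting perfect matchings. Valiant's theorem on that problem~\cite{Val79} is the only hardness result we use. The construction subdivides the edges of the input graph, adds one vertex, and attaches leaves. The Shapley values of the added vertex are then the moments of a single polynomial, and one polynomial division reveals the number of perfect matchings. The argument needs no augmenting paths, parity cases, correction terms or determinant formulas.

Unlike the graphs in~\cite{AK14}, ours are always bipartite. The theorem therefore extends to assignment games and to fractional matching games. The complexity of the latter case is posed as an open problem in the survey of Benedek et al.~\cite[Section~7]{BBJ23}.

\paragraph{Related Work.}
The closest earlier work is~\cite{AK14}. From it we keep two ideas: testing matchability with an added vertex, and obtaining a linear system from a family of padded graphs. The integral formula in Lemma~\ref{lem:owen} is due to Owen~\cite{Owe72}. The Hilbert matrix has appeared in other hardness proofs for the Shapley value (see e.g.~\cite{SK25}).

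Brand, Dell and Roth~\cite{BDR19} reduce perfect matchings to forests by cancelling all edge sets that leave a vertex uncovered, and then keeping those with $n/2$ edges. Our last step borrows this idea, with the cancellation coming from a degree bound. Packing two variables into one polynomial, as we do there, is a form of Kronecker substitution.

On the positive side, the Shapley value of unweighted matching games is computable in polynomial time on trees, by a result of Bousquet (see~\cite{BBJ23}), and more generally on graphs of bounded treewidth~\cite{GLS20}.

\section{Preliminaries}

All graphs are simple, undirected and unweighted. Let $G$ be a graph with vertex set $N$. For a \emph{coalition} $S\subseteq N$, let $G(S)$ be the subgraph induced by $S$, and let $v(S)$ be the size of a maximum matching of $G(S)$. The pair $(N,v)$ is the \emph{matching game} of $G$.

For a player $x\notin S$, the difference $v(S\cup\{x\})-v(S)$ is $0$ or $1$. If it is $1$, then $x$ is \emph{pivotal} for $S$. The \emph{raw Shapley value} $\kappa_x(G)$ is the number of orderings of $N$ in which $x$ is pivotal for the set of its predecessors. The \emph{Shapley value} is $\varphi_x(G)=\kappa_x(G)/|N|!$.

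\medskip\noindent
{\sc Shapley}\\
Instance: A graph $G$ and a vertex $x$ of $G$.\\
Question: Compute $\varphi_x(G)$, or equivalently $\kappa_x(G)$.

\medskip\noindent
As in~\cite{AK14}, membership in $\mathsf{\#P}$ refers to the integer $\kappa_x(G)$, and hardness is under polynomial-time Turing reductions.

\subsection{Two general facts}

For $p\in[0,1]$, let $S_p$ be the random coalition that contains each player other than $x$ independently with probability $p$.

\begin{lemma}[Owen's formula]\label{lem:owen}
$\displaystyle 1-\varphi_x(G)=\int_0^1\mathbf{Pr}[x\text{ is not pivotal for }S_p]\,dp$.
\end{lemma}
\begin{proof}
Give the players independent uniform arrival times in $[0,1]$. The order of arrival is uniformly random. Given that $x$ arrives at time $p$, its set of predecessors is distributed as $S_p$. \qed
\end{proof}

A \emph{leaf of $u$} is a vertex whose only neighbor is $u$.

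\begin{observation}\label{obs:leaf}
If $S$ contains $u$ and a leaf $\ell$ of $u$, then $v(S)=v(S\setminus\{u,\ell\})+1$.
\end{observation}
Indeed, any matching of $G(S)$ has at most one edge meeting $\{u,\ell\}$, and any matching of $G(S\setminus\{u,\ell\})$ can be extended by the edge $u\ell$.

\section{Computational complexity of the Shapley value}

We reduce from the following problem, which Valiant~\cite{Val79} proved to be $\mathsf{\#P}$-complete.

\medskip\noindent
{\sc \#PerfectMatchings}\\
Instance: A graph $H=(V,E)$.\\
Question: Compute the number of perfect matchings of $H$.

\begin{theorem}\label{thm:main}
Computing the Shapley value of an unweighted matching game is $\mathsf{\#P}$-complete, even if the graph is bipartite.
\end{theorem}
\begin{proof}
Whether $x$ is pivotal in a given ordering can be decided by two maximum matching computations~\cite{Edm65}, so the problem is in $\mathsf{\#P}$.

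For hardness, let $H=(V,E)$ have $n$ vertices and $m$ edges. We may assume that $n$ is even and that $n,m>0$. For $j\geq 0$, construct $G_j$ as follows.
\begin{itemize}
\item Take the vertex set $V\cup E\cup\{x\}$, where $x$ is new.
\item Join each $e\in E$ to its two endpoints in $V$ and to $x$.
\item Attach $m$ new leaves to each $u\in V$, and $j$ new leaves to $x$.
\end{itemize}
The graph $G_j$ is bipartite, with $V\cup\{x\}$ as one side. Below, ``leaf'' always refers to one of the attached leaves.

We first determine when $x$ is pivotal. Call $A\subseteq E$ \emph{matchable into} $B\subseteq V$ if $G_j(A\cup B)$ has a matching that covers $A$. This does not depend on $j$.

\begin{lemma}\label{lem:pivotal}
Let $S$ be a coalition of $G_j$ with $x\notin S$. Let $A=S\cap E$, and let $B$ consist of the vertices of $S\cap V$ that have no leaf in $S$. Then $x$ is not pivotal for $S$ if and only if $S$ contains no leaf of $x$ and $A$ is matchable into $B$.
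\end{lemma}
\begin{proof}
A leaf of $x$ in $S$ is isolated in $G_j(S)$ and can be matched to $x$, which makes $x$ pivotal. So assume that $S$ contains no leaf of $x$.

Delete each $u\in(S\cap V)\setminus B$ together with one of its leaves in $S$. By Observation~\ref{obs:leaf}, each deletion lowers both $v(S)$ and $v(S\cup\{x\})$ by one. The remaining leaves are now isolated and can be deleted too. Hence $x$ is pivotal for $S$ exactly when it is pivotal for $A\cup B$.

If $A$ is matchable into $B$, then $v(A\cup B)=|A|$. Adding $x$ gains nothing, because every edge of $G_j(A\cup B\cup\{x\})$ meets $A$. Otherwise, a maximum matching of $G_j(A\cup B)$ misses some $e\in A$ and can be extended by the edge $ex$. \qed
\end{proof}

\noindent\emph{From Shapley values to a polynomial.}
For $A\subseteq E$, let $f_A(t)$ be the probability that $A$ is matchable into a random subset of $V$ that contains each vertex independently with probability $t$. Only the endpoints of edges in $A$ affect this event. Therefore
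\begin{equation}\label{eq:degree}
f_A\text{ is a polynomial of degree at most the number of vertices covered by }A.
\end{equation}

Apply Lemma~\ref{lem:pivotal} to $S=S_p$. Each $e\in E$ lies in $A$ with probability $p$. Each $u\in V$ lies in $B$ with probability
\[
y=p(1-p)^m.
\]
All leaves of $x$ are absent with probability $(1-p)^j$. These events concern disjoint sets of players, so they are independent. Lemma~\ref{lem:owen} thus gives
\begin{equation}\label{eq:moments}
1-\varphi_x(G_j)=\int_0^1(1-p)^jP(p)\,dp,
\quad\text{where}\quad
P(p)=\sum_{A\subseteq E}p^{|A|}(1-p)^{m-|A|}f_A(y).
\end{equation}
The polynomial $P$ does not depend on $j$, and by (\ref{eq:degree}) its degree is at most $d=m+n(m+1)$. Writing $P(p)=\sum_{k=0}^d a_k(1-p)^k$ turns (\ref{eq:moments}) into the linear system
\[
1-\varphi_x(G_j)=\sum_{k=0}^d\frac{a_k}{j+k+1}\qquad(j=0,\dots,d).
\]
Its matrix is the Hilbert matrix $M$, which is nonsingular because $z^{\top}Mz=\int_0^1(\sum_k z_kq^k)^2\,dq>0$ for every real vector $z\neq0$. So the values $\varphi_x(G_0),\dots,\varphi_x(G_d)$ yield $P$ by Gaussian elimination.

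\medskip
\noindent\emph{From the polynomial to perfect matchings.}
Let $c_A$ be the coefficient of $t^n$ in $f_A(t)$. Separating these terms in (\ref{eq:moments}) gives
\[
P=Q\,y^n+R,\quad\text{where}\quad Q(p)=\sum_{A\subseteq E}c_A\,p^{|A|}(1-p)^{m-|A|}
\]
and $\deg R\leq m+(n-1)(m+1)<n(m+1)=\deg y^n$, all degrees being taken in $p$. Thus $Q$ is the quotient of $P$ on division by $y^n$, and we can compute it.

By (\ref{eq:degree}), $c_A=0$ unless $A$ covers all $n$ vertices. Such a set has at least $n/2$ edges, and it has exactly $n/2$ if and only if it is a perfect matching. A perfect matching $A$ is matchable into $B$ precisely when each of its edges has an endpoint in $B$. In that case $f_A(t)=(2t-t^2)^{n/2}$, so $c_A=(-1)^{n/2}$. Consequently,
\[
\text{the coefficient of }p^{n/2}\text{ in }Q\text{ is }(-1)^{n/2}\cdot\#\{\text{perfect matchings of }H\}.
\]

The reduction makes $d+1$ queries on graphs with at most $2d+1$ vertices, solves one rational linear system, and divides one polynomial by another. All of this takes polynomial time. \qed
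\end{proof}

Assignment games are the (weighted) matching games on bipartite graphs. In a \emph{fractional matching game}, a coalition $S$ is worth the maximum weight of a fractional matching of $G(S)$. On a bipartite graph this maximum is attained by an ordinary matching, so the two games coincide on every $G_j$.

\begin{corollary}
Computing the Shapley value is $\mathsf{\#P}$-hard for assignment games and for fractional matching games, even if all edges have weight one.
\end{corollary}

\end{document}
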